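\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[The Capelli identity by Gaussian integrals]{The Capelli identity and Radon inversion for Grassmannians by Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi and Zhang computed the Harish-Chandra images of the Capelli-type operators $C_{s,l}$ on real, complex and quaternionic Grassmannians, and used them to invert the Radon transform. We give elementary proofs of both results, uniform in the division algebra. The eigenvalues are calculated directly on explicit highest weight vectors, by means of the Gram--Schmidt process and the Fourier transform of a Gaussian. No branching law is needed.
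\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be one of $\R,\CC,\mathbb{H}$, put $d=\dim_{\R}\F$, and fix integers $1\le r\le n/2$. The purpose of this paper is to give a simple proof of the Capelli identity of Sahi and Zhang \cite{SZ} for the Grassmannian $Y$ of $r$-dimensional subspaces of $\F^n$. Let $W=Mat_{n\times r}(\F)$, and let $X\subset W$ be the set of matrices of rank $r$. With $G_k=GL_k(\F)$ and $K_k=U_k(\F)$, taking column spaces gives
\[
Y\approx X/G_r\approx K/M,\qquad K=K_n,\quad M=K_r\times K_{n-r}.
\]
Put $w^\dag=\overline{w}^T$. The inner product $\langle w_1,w_2\rangle=\operatorname{Re}\operatorname{tr}(w_1^\dag w_2)$ attaches to each polynomial $p$ on $W$ a constant coefficient operator $\partial(p)$, and we set
\begin{equation}\label{=C}
\Psi(w)=\det(w^\dag w),\qquad L=\partial(\Psi),\qquad C_{s,l}=\Psi^{s+l}L^l\Psi^{-s}.
\end{equation}
The operator $C_{s,l}$ commutes with $K\times G_r$, so it belongs to the algebra $\mathbf{D}_K(Y)$ of invariant differential operators on $Y$.

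Let $\mathfrak a$ be a Cartan subspace of $Y$. We use coordinates on $\mathfrak a^*\approx\CC^r$ in which the positive restricted roots are $e_j$, $2e_j$ and $e_i\pm e_j$ ($i<j$), with multiplicities $d(n-2r)$, $d-1$ and $d$. Their half sum $\rho$ has coordinates
\[
\rho_j=d(n/2-j+1)-1 .
\]
The Harish-Chandra homomorphism \cite{He} assigns to $D\in\mathbf{D}_K(Y)$ the polynomial $\eta(D)$ on $\mathfrak a^*$ for which
\begin{equation}\label{=HC}
Df=\eta(D)(\mu+\rho)\,f
\end{equation}
whenever $f\in C^\infty(Y)$ is a highest weight vector of weight $\mu$. This is all that we need to know about $\eta$.

\begin{theorem}[Sahi--Zhang]\label{ThA}
For every $s\in\CC$ and every integer $l\ge0$, the polynomial $\eta(C_{s,l})$ equals
\[
c_{s,l}(z)=\prod_{i=0}^{l-1}\prod_{j=1}^{r}\left[(2s-\rho_1+2i)^2-z_j^2\right].
\]
\end{theorem}

We obtain this as Theorem \ref{Th:1}.

Our method also gives the second main result of \cite{SZ}. Let $Y'$ be the Grassmannian of $r'$-dimensional subspaces of $\F^n$, where $r'\ge r$. The Radon transforms $R:C^\infty(Y)\to C^\infty(Y')$ and $R':C^\infty(Y')\to C^\infty(Y)$ are the averages
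\[
Rf(y')=\int_{y\subset y'}f(y)\,dy,\qquad R'F(y)=\int_{y'\supset y}F(y')\,dy'
\]
with respect to the invariant probability measures.

\begin{theorem}[Sahi--Zhang]\label{ThB}
Suppose that $r\le r'\le n-r$ and that $l=\frac d2(r'-r)$ is an integer, and put $\beta=\frac d2(n-r')$. Then $c_{\beta,l}(\rho)\neq0$, and $S=c_{\beta,l}(\rho)^{-1}C_{\beta,l}$ satisfies $SR'R=I$.
\end{theorem}

We obtain this as Theorem \ref{Th:2}.

For $\F=\R$, Theorem \ref{ThA} goes back to Sahi \cite{Sa}, who answered a question of Howe and Lee, and Theorem \ref{ThB} goes back to Rubin \cite{Ru1}. The proof of Theorem \ref{ThA} in \cite{SZ} follows the method of Kostant and Sahi \cite{KS}: the polynomial $\eta(C_{s,1})$ is identified by its Weyl group symmetry, its leading term in $s$, and its zeros. The zeros come from a branching law, quoted from earlier papers, which lists the $K$-types in the spaces of $G_r$-semi-invariant polynomials on $W$. The generalization by Sahi and Salmasian \cite{SS} has the same plan, and uses the Littlewood--Richardson rule and Littlewood's restriction theorem. For Theorem \ref{ThB} one also needs the spectrum of $R'R$, found for $\F=\CC$ by Grinberg \cite{Gr}. In \cite{SZ} it is derived from the spherical transform of the sine functions \cite{Zh}, rationality properties of Heckman--Opdam polynomials, and earlier injectivity theorems for Radon transforms. None of these results is used here. We do not revisit the variants for non-compact duals and line bundles that are also given in \cite{SZ}.

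Our tools are classical. In rank one our argument is the derivation of the Fourier transform of a homogeneous function from Hecke's identity, as in \cite[Ch.~III, \S3]{St}. Its closest higher rank predecessors are \cite[Ch.~XVI]{FK}, the work of Clerc \cite{Cl} on zeta distributions, and especially Ournycheva and Rubin \cite[\S4.3]{OR}. The last authors integrate Hecke's identity over the cone of positive matrices, for real harmonic polynomials that transform by a power of the determinant. This covers our Proposition \ref{Prop:F} when $\F=\R$ and $\mu_1=\dots=\mu_r$; they point out that general highest weights lie outside their framework. Rubin \cite{Ru1,Ru2} uses the Fourier transform on matrix space to obtain inversion formulas over $\R$. Highest weight vectors built from minors in isotropic coordinates appear in Strichartz \cite{Str}, and have been applied to Radon transforms in \cite{Gr,Ko}.

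Section \ref{sec:2} contains two elementary integrals and the construction of the highest weight vectors. The Capelli identity is proved in Section \ref{sec:3}, and the inversion formula in Section \ref{sec:4}.

The idea is the following. Let $\Delta_\mu$ be a product of powers of principal minors, let $P_y$ be the orthogonal projection onto $y$, and let $a$ be an isotropic $r$-frame in the complexification of $\F^n$. We consider the two functions
\[
f_\mu(y)=\Delta_\mu(a^\dag P_y\,a),\qquad \phi_\mu(x)=\Delta_\mu(a^\dag xx^\dag a)\,e^{-|x|^2}.
\]
The first is a highest weight vector, and the second is its own Fourier transform up to sign. Integrating $\phi_\mu$ over $G_r$ against a character gives $\Psi^{-s}f_\mu$ times a product of $r$ Gamma functions. Hence the Fourier transform exchanges $\Psi^{-s}f_\mu$ and $\Psi^{s-dn/2}f_\mu$, up to a quotient of two such products. On the Fourier side $L$ is multiplication by a multiple of $\Psi$, which shifts $s$ by $1$. The $2r$ linear factors of $c_{s,1}$, and the constant in front, are then read off from $\Gamma(t+1)=t\Gamma(t)$. The two integrals of Section \ref{sec:2} also evaluate $R$ and $R'$ on $f_\mu$.

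\section{Matrix spaces and highest weight vectors}\label{sec:2}

\subsection{Principal minors and two integrals}

We regard $\F^n$ as a right $\F$-vector space. For a real vector space $V$ we write $V_\CC=V\otimes_\R\CC$. The symbol $\ii$ always denotes the scalar of this complexification, never an element of $\F$. Matrix products, conjugation and $\dag$ are extended \emph{complex linearly}, so polynomial identities between $\F$-matrices remain true for complexified matrices.

For a Hermitian $j\times j$ matrix $u$, $\det u$ is the usual determinant if $\F=\R,\CC$ and the Jordan (Moore) determinant if $\F=\mathbb H$; see \cite{FK}. It is a homogeneous polynomial of degree $j$, with $\det I=1$ and
\begin{equation}\label{=nu}
\det(g^\dag ug)=\nu(g)\det u,\qquad \nu(g)=\nu(g^\dag)=|{\det}_\R\, g|^{2/d},
\end{equation}
where ${\det}_\R\,g$ is the determinant of the real linear map $g$ of $\F^j$.

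Let $\Lambda$ be the set of $\mu\in(2\mathbb Z)^r$ with $\mu_1\ge\dots\ge\mu_r\ge0$. For $\mu\in\Lambda$ we always write $m_j=\mu_j/2$, $m_{r+1}=0$ and $|\m|=m_1+\dots+m_r$. If $u$ is a Hermitian matrix of size at least $r$, with upper left $j\times j$ corner $u_{[j]}$, we put
\[
\Delta_\mu(u)=\prod_{j=1}^r(\det u_{[j]})^{m_j-m_{j+1}},\qquad
\Gamma_\mu(s)=\prod_{j=1}^r\Gamma\Big(s+m_j-\frac d2(j-1)\Big).
\]
The polynomial $\Delta_\mu$ is homogeneous of degree $|\m|$. If $u$ and $t$ have size $r$ and $t$ is upper triangular, then (\ref{=nu}), applied to each corner, gives
\begin{equation}\label{=tri}
\Delta_\mu(t^\dag ut)=\Delta_\mu(u)\prod_{j=1}^r(\overline{t_{jj}}\,t_{jj})^{m_j}=\Delta_\mu(u)\,\Delta_\mu(t^\dag t).
\end{equation}

Let $k\ge r$ and $W_k=Mat_{k\times r}(\F)$. The Gram--Schmidt process writes each $w\in W_k$ of rank $r$ as $w=vt$, where $v^\dag v=I$ and $t$ is upper triangular with positive diagonal. The next two lemmas are versions of standard facts about symmetric cones \cite[Ch.~VII, XI]{FK}, and both follow at once from this factorization.

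\begin{lemma}\label{Lem:avg}
Let $u$ be a Hermitian $k\times k$ matrix and let $b\in(W_k)_\CC$. Then
\[
\int_{K_k}\Delta_\mu(b^\dag\sigma u\sigma^\dag b)\,d\sigma=\Delta_\mu(b^\dag b)\int_{K_k}\Delta_\mu(\sigma u\sigma^\dag)\,d\sigma .
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $b$, so we may assume that $b$ lies in $W_k$ and has rank $r$. Write $b=vt$, so that $b^\dag b=t^\dag t$, and choose $\sigma_0\in K_k$ whose first $r$ columns form $v$. By (\ref{=tri}) the integrand on the left is $\Delta_\mu(b^\dag b)\Delta_\mu(\sigma_0^\dag\sigma u\sigma^\dag\sigma_0)$. Now replace $\sigma$ by $\sigma_0\sigma$.
\end{proof}

We call a random vector in a Euclidean space \emph{Gaussian} if its density is proportional to $e^{-|w|^2}$, and we write $\mathbb E$ for expectation.

\begin{lemma}\label{Lem:gauss}
If $w\in W_k$ is Gaussian and $s+m_r\ge dr/2$, then
\[
\mathbb E\left[\Delta_\mu(w^\dag w)\det(w^\dag w)^{s-dk/2}\right]=\frac{\Gamma_\mu(s)}{\Gamma_0(dk/2)}.
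\]
\end{lemma}

\begin{proof}
We use Bartlett's classical argument. If $w=vt$, the function to be averaged is $\prod_jt_{jj}^{2p_j}$ with $p_j=s+m_j-dk/2$. Here $t_{jj}$ is the length of the component of the $j$th column of $w$ orthogonal to the preceding columns. When those columns are fixed, this component is a Gaussian vector in real dimension $2q_j=d(k-j+1)$. Hence the $t_{jj}$ are independent, and polar coordinates give $\mathbb E[t_{jj}^{2p_j}]=\Gamma(p_j+q_j)/\Gamma(q_j)$.
\end{proof}

\subsection{Highest weight vectors}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\F^n$, let $E_{i,j}$ be the matrix units, and let $y_0\in Y$ be the span of $\epsilon_1,\dots,\epsilon_r$. Write $\mathfrak k$ and $\mathfrak m$ for the complexified Lie algebras of $K$ and $M$. We take for $\mathfrak a\subset\mathfrak k$ the span of
\[
H_j=\ii\,(E_{r+j,j}-E_{j,r+j}),\qquad 1\le j\le r,
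\]
with dual basis $e_j$, and we let $\mathfrak n$ be the sum of the positive root spaces. A \emph{highest weight vector of weight $\mu$} is a nonzero $K$-finite function which is killed by $\mathfrak n$ and on which $\mathfrak a$ acts by $\mu$. Here $\sigma\in K$ acts by $(\sigma f)(y)=f(\sigma^{-1}y)$.

Let $a\in W_\CC$ be the matrix with columns $a_j=\epsilon_j+\ii\,\epsilon_{r+j}$, so that $a^\dag a=0$. For a subspace $y\subset\F^n$ of any dimension, with orthogonal projection $P_y$, define
\begin{equation}\label{=f}
f_\mu(y)=\Delta_\mu(a^\dag P_y\,a).
\end{equation}

\begin{lemma}\label{Lem:hw}
For $\mu\in\Lambda$ we have $f_\mu(y_0)=1$, and the function $f_\mu$ on $Y$ is a highest weight vector of weight $\mu$.
\end{lemma}

\begin{proof}
We have $a^\dag P_{y_0}a=I$, and $f_\mu$ is $K$-finite because it is a polynomial in $P_y$. The weights of $\mathfrak a$ on $(\F^n)_\CC$ are among $0,\pm e_j$, and the weight space for $e_j$ is $a_j\F_\CC$. Positive root vectors raise weights in the lexicographic order, so they map $a_j$ into $\sum_{i<j}a_i\F_\CC$. Thus for $H\in\mathfrak a$ and $Z\in H+\mathfrak n$ we have $Za=a\tau$, where $\tau$ is upper triangular with diagonal entries $e_j(H)$. The action of $\sigma\in K$ on $f_\mu$ replaces $a$ by $\sigma a$ in (\ref{=f}). Differentiating and using (\ref{=tri}), we find
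\[
Zf_\mu(y)=\frac{d}{d\lambda}\Big|_{\lambda=0}\Delta_\mu\big((I+\lambda\tau)^\dag a^\dag P_y\,a\,(I+\lambda\tau)\big)=\mu(H)f_\mu(y).\qedhere
\]
\end{proof}

\section{The Capelli identity}\label{sec:3}

In this section we view $f_\mu$ as a $G_r$-invariant function on $X$ and calculate $C_{s,l}f_\mu$. Put $N=dn/2$, so that $\dim_\R W=2Nr$. We normalize the Fourier transform of a Schwartz function on $W$ by
\[
\widehat\psi(\xi)=\pi^{-Nr}\int_W\psi(x)\,e^{2\ii\langle x,\xi\rangle}\,dx;\qquad\text{then}\quad \widehat{L\psi}=(-4)^r\,\Psi\,\widehat\psi .
\]
For $\mu\in\Lambda$ define
\[
h_\mu(x)=\Delta_\mu(a^\dag xx^\dag a),\qquad \phi_\mu(x)=h_\mu(x)\,e^{-|x|^2}.
\]
The first lemma is a case of Hecke's identity.

\begin{lemma}\label{Lem:hecke}
We have $\widehat{\phi_\mu}=(-1)^{|\m|}\phi_\mu$.
\end{lemma}

\begin{proof}
Let $x'$ and $x''$ be the top two $r\times r$ blocks of $x$. Then $h_\mu$ is a holomorphic polynomial in $a^\dag x=x'+\ii\,x''$, and so it is harmonic on $W$. By the mean value property,
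\[
\pi^{-Nr}\int_Wh_\mu(x)\,e^{-\langle x-w,\,x-w\rangle}dx=h_\mu(w)
\]
for $w\in W$, and hence for $w\in W_\CC$. Take $w=\ii\,\xi$ and note that $h_\mu$ is homogeneous of degree $2|\m|$.
\end{proof}

By (\ref{=nu}), right multiplication by $g\in G_r$ on $W_k$ has Jacobian $\nu(g)^{dk/2}$. We fix the Haar measure
\[
d^*g=\pi^{-dr^2/2}\,\Gamma_0(dr/2)\,\nu(g)^{-dr/2}\,dg
\]
on $G_r$, where $dg$ is Lebesgue measure on $W_r$. It is invariant under left and right translations and under the involution $g\mapsto g^{-\dag}=(g^\dag)^{-1}$.

\begin{lemma}\label{Lem:mellin}
If $s+m_r\ge dr/2$ and $x\in X$, then
\[
\int_{G_r}\phi_\mu(xg)\,\nu(g)^s\,d^*g=\Gamma_\mu(s)\,\Psi(x)^{-s}f_\mu(x).
\]
The integral of the absolute value is at most $A\,\Psi(x)^{-s}$, with $A$ independent of $x$.
\end{lemma}

\begin{proof}
Replacing $x$ by $xg_0$ multiplies all these quantities by $\nu(g_0)^{-s}$. We may therefore assume that $x^\dag x=I$, so that $xx^\dag$ is the projection onto the column space of $x$. With $b=x^\dag a$ we then have
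\[
f_\mu(x)=\Delta_\mu(b^\dag b),\qquad \phi_\mu(xg)=\Delta_\mu(b^\dag gg^\dag b)\,e^{-|g|^2}.
\]
Since $\det^{m_r}$ divides $\Delta_\mu$ and $b$ stays in a compact set, $|\Delta_\mu(b^\dag gg^\dag b)|$ is at most $\nu(g)^{m_r}$ times a fixed polynomial in $|g|$. As $s+m_r\ge dr/2$, this gives the bound.

Now replace $g$ by $\sigma g$ and average over $\sigma\in K_r$. By Lemma \ref{Lem:avg} the integral becomes
\[
\Delta_\mu(b^\dag b)\int_{G_r}\Delta_\mu(gg^\dag)\,e^{-|g|^2}\nu(g)^s\,d^*g .
\]
The last integral is $\Gamma_\mu(s)$, by Lemma \ref{Lem:gauss} with $k=r$ and $w=g^\dag$.
\end{proof}

Together these lemmas give the Fourier transform of $\Psi^{s-N}f_\mu$ on $X$. Set
\[
\gamma_\mu(s)=(-1)^{|\m|}\,\frac{\Gamma_\mu(s)}{\Gamma_\mu(N-s)}.
\]

\begin{proposition}\label{Prop:F}
If $N\le s\le N+m_r-dr/2$ and $\psi\in C_c^\infty(X)$, then
\[
\int_X\Psi^{s-N}f_\mu\,\widehat\psi\,dx=\gamma_\mu(s)\int_X\Psi^{-s}f_\mu\,\psi\,dx .
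\]
\end{proposition}

\begin{proof}
For $g\in G_r$, Lemma \ref{Lem:hecke} and a linear change of variables give
\[
\int_X\phi_\mu(xg)\,\widehat\psi(x)\,dx=(-1)^{|\m|}\nu(g)^{-N}\int_X\phi_\mu(xg^{-\dag})\,\psi(x)\,dx .
\]
Multiply by $\nu(g)^{N-s}$, integrate over $G_r$, and substitute $g^{-\dag}$ for $g$ on the right. The result follows from Lemma \ref{Lem:mellin}, used with exponent $N-s$ on the left and $s$ on the right. The bound in that lemma justifies changing the order of integration, because $\Psi^{s-N}$ has polynomial growth and $\Psi^{-s}$ is bounded on the support of $\psi$.
\end{proof}

We next express $c_{s,l}$ through $\gamma_\mu$; compare the last remark of \cite{SZ}. Let $z=\mu+\rho$. Since $\rho_1=N-1$ and $m_j-\frac d2(j-1)=\frac12(z_j-\rho_1)$, the rule $\Gamma(t+1)=t\Gamma(t)$ gives
\[
\frac{\gamma_\mu(s+1)}{\gamma_\mu(s)}=\prod_{j=1}^r\Big(s+\frac{z_j-\rho_1}2\Big)\Big(-s+\frac{z_j+\rho_1}2\Big)=\frac{c_{s,1}(z)}{(-4)^r}.
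\]
Multiplying these formulas for $s,s+1,\dots,s+l-1$, we get an identity of meromorphic functions of $s$,
\begin{equation}\label{=cgam}
c_{s,l}(\mu+\rho)=(-4)^{rl}\,\frac{\gamma_\mu(s+l)}{\gamma_\mu(s)}\qquad(\mu\in\Lambda).
\end{equation}

\begin{theorem}\label{Th:1}
For all $s\in\CC$ and $l\ge0$ we have $\eta(C_{s,l})=c_{s,l}$.
\end{theorem}

\begin{proof}
Suppose that $m_r\ge dr/2+l+1$ and $N\le s\le N+1$, and let $\psi\in C_c^\infty(X)$. We apply Proposition \ref{Prop:F} first to $(s,L^l\psi)$ and then to $(s+l,\psi)$:
\begin{align*}
\gamma_\mu(s)\int_X\Psi^{-s}f_\mu\,L^l\psi\,dx
&=(-4)^{rl}\int_X\Psi^{s+l-N}f_\mu\,\widehat\psi\,dx\\
&=(-4)^{rl}\gamma_\mu(s+l)\int_X\Psi^{-s-l}f_\mu\,\psi\,dx .
\end{align*}
Here $\gamma_\mu(s)\ne0$, and $L$ is its own transpose, being homogeneous of even order. Since $\psi$ is arbitrary, (\ref{=cgam}) yields
\[
\Psi^{s+l}L^l(\Psi^{-s}f_\mu)=c_{s,l}(\mu+\rho)\,f_\mu\qquad\text{on }X.
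\]
At each point of $X$ both sides are polynomials in $s$, the left side by the product rule. So the equality holds for all $s\in\CC$.

By Lemma \ref{Lem:hw} and (\ref{=HC}), the polynomials $\eta(C_{s,l})$ and $c_{s,l}$ therefore agree at $\mu+\rho$ for all $\mu\in\Lambda$ with $m_r\ge dr/2+l+1$. These points are Zariski dense in $\CC^r$, so the two polynomials are equal.
\end{proof}

\section{Radon inversion}\label{sec:4}

We now assume that $r\le r'\le n-r$, and we put
\[
\alpha=\frac d2r,\qquad\beta=\frac d2(n-r'),\qquad l=\frac d2(r'-r),\qquad (s)_\m=\frac{\Gamma_\mu(s)}{\Gamma_0(s)}.
\]
Note that $\alpha+\beta+l=N$ and $\beta\ge\alpha$. Recall that (\ref{=f}) defines $f_\mu$ on subspaces of every dimension.

\begin{lemma}\label{Lem:sub}
Let $r\le k\le k'$ and let $y'\subset\F^n$ have dimension $k'$. The average of $f_\mu$ over the $k$-dimensional subspaces of $y'$ is
\[
\int_{y\subset y'}f_\mu(y)\,dy=\frac{(dk/2)_\m}{(dk'/2)_\m}\,f_\mu(y').
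\]
\end{lemma}

\begin{proof}
Let the columns of $v$ be an orthonormal basis of $y'$, and let $u$ be an orthogonal projection of rank $k$ on $\F^{k'}$. Then $P_{y'}=vv^\dag$, and the projections $P_y$ are the matrices $v\sigma u\sigma^\dag v^\dag$ with $\sigma\in K_{k'}$. Lemma \ref{Lem:avg}, applied to $v^\dag b$, gives a constant $\kappa$ such that
\[
\int_{y\subset y'}\Delta_\mu(b^\dag P_y\,b)\,dy=\kappa\,\Delta_\mu(b^\dag P_{y'}b)\qquad\text{for all }b\in W_\CC .
\]
To find $\kappa$, let $b\in W$ be Gaussian. The coordinates of $P_y\,b$ in an orthonormal basis of $y$ form a Gaussian matrix $w\in W_k$, and $b^\dag P_y\,b=w^\dag w$. By Lemma \ref{Lem:gauss} with $s=dk/2$, the left side thus has expectation $(dk/2)_\m$. Likewise the right side has expectation $\kappa\,(dk'/2)_\m$. This determines $\kappa$, and it remains to take $b=a$.
\end{proof}

We deduce the formula of \cite{Gr,SZ} for the eigenvalues of $R'R$.

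\begin{proposition}\label{Prop:R}
For $\mu\in\Lambda$ we have, as functions on $Y$,
\[
R'Rf_\mu=\frac{(\alpha)_\m(\beta)_\m}{(\alpha+l)_\m(\beta+l)_\m}\,f_\mu .
\]
\end{proposition}

\begin{proof}
Lemma \ref{Lem:sub} with $(k,k')=(r,r')$ shows that $R$ sends $f_\mu|_Y$ to $\frac{(\alpha)_\m}{(\alpha+l)_\m}f_\mu|_{Y'}$. Since $a^\dag a=0$ and $P_{y^\perp}=I-P_y$, we have
\[
f_\mu(y^\perp)=(-1)^{|\m|}f_\mu(y)
\]
for every subspace $y$. Orthogonal complements reverse inclusions, so Lemma \ref{Lem:sub} with $(k,k')=(n-r',n-r)$ shows that $R'$ sends $f_\mu|_{Y'}$ to $\frac{(\beta)_\m}{(\beta+l)_\m}f_\mu|_Y$.
\end{proof}

The $f_\mu$ account for all $K$-types on $Y$. This is part of the Cartan--Helgason theorem \cite[Ch.~V]{He}. We recall the usual argument, in a form that includes the disconnected group $O(n)$.

\begin{lemma}\label{Lem:all}
Every irreducible finite-dimensional $K$-submodule $V$ of $C^\infty(Y)$ contains $f_\mu$ for some $\mu\in\Lambda$.
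\end{lemma}

\begin{proof}
The elements $\sigma_j=\exp(\pi\ii\,H_j)$ are involutions fixing $y_0$, so the weights of $\mathfrak a$ on $V$ lie in $\mathbb Z^r$. Let $\mu$ be the lexicographically largest weight, and let $f\neq0$ be a vector of that weight. Then $\mathfrak nf=0$. Conjugation by elements of $K$ realizes all permutations and sign changes of the $H_j$, so $\mu_1\ge\dots\ge\mu_r\ge0$.

The decomposition $\mathfrak k=\mathfrak m+\mathfrak a+\mathfrak n$ gives $U(\mathfrak k)=\mathfrak m\,U(\mathfrak k)+U(\mathfrak a+\mathfrak n)$. Hence a highest weight vector vanishing at $y_0$ would vanish there to infinite order. This is impossible, since it is a nonzero real analytic function and $Y$ is connected. Evaluating $\sigma_jf=(-1)^{\mu_j}f$ at $y_0$ now shows that $\mu\in\Lambda$. The same reasoning, applied to $f-f(y_0)f_\mu$, shows that $f=f(y_0)f_\mu$.
\end{proof}

\begin{theorem}\label{Th:2}
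If $l$ is an integer, then $c_{\beta,l}(\rho)\ne0$ and $C_{\beta,l}R'R=c_{\beta,l}(\rho)\,I$ on $C^\infty(Y)$.
\end{theorem}

\begin{proof}
By Theorem \ref{Th:1} and (\ref{=cgam}), the eigenvalue of $C_{\beta,l}$ on $f_\mu$ is
\[
c_{\beta,l}(\mu+\rho)=(-4)^{rl}\,\frac{\Gamma_\mu(\beta+l)\,\Gamma_\mu(\alpha+l)}{\Gamma_\mu(\beta)\,\Gamma_\mu(\alpha)}
=c_{\beta,l}(\rho)\,\frac{(\alpha+l)_\m(\beta+l)_\m}{(\alpha)_\m(\beta)_\m}.
\]
All the Gamma functions here have positive arguments, so the case $\mu=0$ gives $c_{\beta,l}(\rho)\ne0$. By Proposition \ref{Prop:R}, the operator $C_{\beta,l}R'R-c_{\beta,l}(\rho)I$ kills every $f_\mu$. It commutes with $K$, so by Lemma \ref{Lem:all} it kills all $K$-finite functions. These are dense in $C^\infty(Y)$ and the operator is continuous, so it is zero.
\end{proof}

\end{document}
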